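# Relaxation time of the join-the-shortest-queue model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $n$ parallel exponential servers with Poisson arrivals of rate $\lambda<n$, where every customer joins a shortest queue. We show that the exponential rate of convergence to equilibrium is within an absolute constant of $\min\{1,(\sqrt n-\sqrt\lambda)^2\}$, for all $n$ and $\lambda$. In particular, the relaxation time stays bounded in the Halfin–Whitt regime. For heavier loads we obtain the sharp constant. The rate equals that of a single fast server exactly when the spare capacity $n-\lambda$ is at most a threshold, which converges to $\theta_*\approx13.5$ as $n\to\infty$. Beyond the threshold the rate is determined by an explicit equation in Kummer functions. For $1\ll n-\lambda\ll\sqrt n$ it is asymptotically $8/9$ of the single-server rate.

## 1 Introduction

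Join-the-shortest-queue (JSQ) is the basic model of load balancing. Customers arrive at $n$ parallel servers, each with its own queue, and join a queue of minimal length. For exponential service times this rule is optimal [18], and other policies are usually measured against it [2]. Most results on JSQ concern the steady state, or finite time intervals after scaling. This paper is about the relaxation time, which says how soon the steady state becomes relevant.

Take service rate one and arrival rate $\lambda$. For large $n$ the behavior depends on the spare capacity $\theta=n-\lambda$. In the Halfin–Whitt regime, $\theta\sim\beta\sqrt n$, Eschenfeldt and Gamarnik [6] found a two-dimensional diffusion limit. Braverman [3] proved that this limit is exponentially ergodic, and Banerjee and Mukherjee [1] studied its stationary law. One-dimensional limits were found by Zhao, Banerjee and Mukherjee [20] in the window $1\ll\theta\ll\sqrt n$ (see also [19]), and by Gupta and Walton [8] for bounded $\theta$.

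Much less is known about the speed at which the queueing process itself converges. For fixed $n$ and $\lambda$, exponential ergodicity follows from a Lyapunov function. Ma and Maguluri [14] gave an explicit bound of order $1/t$ for two servers. Braverman [4] estimated mean coupling times for finite buffers. Luczak and McDiarmid [12] proved rapid mixing for the related supermarket model at fixed load. To our knowledge, the dependence of the exponential rate on $n$ and $\lambda$ has remained open, including its order in the Halfin–Whitt regime.

With one central queue the answer is known. Van Doorn [5] showed that the spectral gap of the $M/M/n$ queue equals $(\sqrt n-\sqrt\lambda)^2$ above a critical load. Gamarnik and Goldberg [7] located the transition at $\theta\sim1.857\sqrt n$. Van Leeuwaarden and Knessl [11] treated the diffusion limit with abandonments. They remove the drift by an exponential factor, which gives a Schrödinger equation with a piecewise potential, and obtain the gap by matching special functions at the interface.

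We carry the method of [11] over to JSQ, although this chain is multidimensional and not reversible. We first identify the rate of convergence with the decay rate of the busy period of one server. An exponential factor then turns the generator into that of critically loaded JSQ plus a potential. For large $n$ this operator reduces to a Schrödinger operator whose potential is of Coulomb type on one side of an interface and zero on the other.

Section 2 states the results, Section 3 solves the limiting Schrödinger equations, and Section 4 contains the proofs for the queue.

## 2 Main results

Let $X(t)\in\mathbb Z_+^n$ be the vector of queue lengths. Buffers are infinite, and ties go to the lowest index. The law of the ordered vector does not depend on the tie-breaking rule. For a state $x$, let $S=\sum_ix_i$ and let $I$ be the number of empty queues. Put
$$\rho=\lambda/n<1,\qquad \theta=n-\lambda,\qquad \delta=(\sqrt n-\sqrt\lambda)^2 .$$
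Thus $\delta$ is the spectral gap of an $M/M/1$ queue with service rate $n$.

Let $\pi$ be the stationary law. Let $d_x(t)$ be the total variation distance from equilibrium of the ordered vector at time $t$, when $X(0)=x$. The rate of convergence is
$$\gamma=\gamma(n,\lambda)=\sup\{g:\ d_x(t)=O(e^{-gt})\text{ for every }x\},$$
and $1/\gamma$ is the relaxation time.

**Theorem 1.** *There is an absolute constant $c_0>0$ such that, for all $n\ge1$ and $0<\lambda<n$,*
$$c_0\min\{1,\delta\}\le\gamma\le\min\{1,\delta\}. \tag{1}$$
*From the empty state, $d_0(t)\le(\lambda/\gamma)e^{-\gamma t}$ for all $t\ge0$.*

If $\theta\sim\beta\sqrt n$, then $\delta\to\beta^2/4$. So the relaxation time is bounded uniformly in $n$, and the initially empty system mixes in time $O(\log n)$.

For the sharp results, let $M(a,3,z)$ be Kummer's function and $M'$ its derivative in $z$. Define
$$\mathcal V(h,\theta)=2\omega M'(a,3,\omega)+(3-\omega+2h)M(a,3,\omega), \tag{2}$$
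$$\omega=\sqrt{2\theta+1+4h^2},\qquad a=\frac32-\frac{\theta+1}{2\omega}.$$
Let $\theta_*$ be the smallest positive zero of $\mathcal V(0,\cdot)$. Set $h(\theta)=0$ for $\theta\le\theta_*$. For $\theta>\theta_*$ let $h(\theta)$ be the largest positive zero of $\mathcal V(\cdot,\theta)$. These zeros exist by Lemma 7. Summing the Kummer series gives $\theta_*\approx13.5$; the proofs do not use this value.

**Theorem 2.** *For every $n$ there is $\theta_n\in(0,n]$ such that $\gamma=\delta$ if $n-\lambda\le\theta_n$, and $\gamma<\delta$ otherwise. Moreover $\theta_n\to\theta_*$ as $n\to\infty$.*

**Theorem 3.** *Let $n\to\infty$.*

1. *If $n-\lambda\to\theta\in(0,\infty)$, then $\gamma/\delta\to1-4h(\theta)^2/\theta^2\in(8/9,1]$.*
2. *If $n-\lambda\to\infty$ and $(n-\lambda)/\sqrt n\to0$, then $\gamma/\delta\to8/9$.*

Hence JSQ has a phase transition like that of the $M/M/n$ queue, but at about $13.5$ spare servers instead of $1.857\sqrt n$. Table 1 summarizes the regimes.

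| spare capacity | rate $\gamma$ |
|---|---|
| $\theta\le\theta_n$ | exactly $\delta$ |
| $\theta>\theta_*$ fixed | $\sim(\theta^2-4h(\theta)^2)/(4n)$ |
| $1\ll\theta\ll\sqrt n$ | $\sim2\theta^2/(9n)$ |
| $\theta\ge\beta\sqrt n$, $\beta>0$ fixed | of order one |

*Table 1: Four regimes.*

The constant $c_0$ comes from a compactness argument and is not explicit. For fixed $\beta$ in the Halfin–Whitt regime we determine the order of $\gamma$, but not its limit. By Theorem 3 and a diagonal argument, its limit points are asymptotic to $2\beta^2/9$ as $\beta\downarrow0$.

The theorems rest on two exact representations of $\gamma$. Start with one customer, at server 1, and call this state $e_1$. Let $T$ be the first time that server 1 is empty, and put $v(t)=\mathbb P(T>t)$.

**Proposition 4.** *We have $\gamma=-\lim_{t\to\infty}t^{-1}\log v(t)>0$ and $v(t)\le e^{-\gamma t}$. Moreover*
$$d_0(t)\le\pi(S)-\mathbb E_0S(t)=\lambda\int_t^\infty v(s)\,ds. \tag{3}$$
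*The rate $\gamma$ is at most one and is nonincreasing in $\lambda$.*

Let $L$ be the generator of $X$, and $L_0$ the generator at the critical arrival rate $\lambda=n$. Put
$$\kappa=\rho^{-1/2}-1,\qquad \mathcal H=L_0+\kappa I .$$
We let $\mathcal H$ act on functions on $\{x_1\ge1\}$, extended by zero to $\{x_1=0\}$. Let $\Lambda_{n,N}(\kappa)$ be the Perron eigenvalue of its restriction to the finite irreducible set
$$\Omega_N=\{x:\ x_1\ge1,\ \max_ix_i\le N\},$$
and let $\Lambda_n(\kappa)=\sup_N\Lambda_{n,N}(\kappa)$.

**Proposition 5.** *We have*
$$\gamma=\delta-\sqrt\rho\,\Lambda_n(\kappa),\qquad 0\le\Lambda_n(\kappa)\le n\kappa^2. \tag{4}$$
*The function $\Lambda_n$ is nondecreasing, and it vanishes for all sufficiently small $\kappa>0$.*

## 3 The limiting Schrödinger equations

For $\ell_0\in\{1,\infty\}$ let $b(u)=(1/u-1/\ell_0)^+$. This is the scaled mean number of idle servers in the limits of [8, 20]; we derive what we need about it in Section 4. The limiting eigenvalue equation is
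$$p''-bp'+kbp=h^2p,\qquad u>0, \tag{5}$$
with $k,h\ge0$. Call a solution *regular* if $\int_0^1|p|u^{-2}du<\infty$. The Frobenius exponents at zero are $0$ and $2$, so the regular solutions are the multiples of the one with $p\sim u^2$.

The substitution $p=y\exp(\frac12\int_1^ub)$ gives
$$-y''+V_ky=-h^2y,\qquad V_k=\tfrac14b^2-\tfrac12b'-kb. \tag{6}$$

### 3.1 The Coulomb potential

**Lemma 6.** *Let $\ell_0=\infty$ and $k=1$. If (5) has a positive regular solution, then $h\ge1/3$. If that solution is integrable, then $h=1/3$.*

*Proof.* The function $p_0=u^2e^{-u/3}$ solves (5) with $h=1/3$. The Wronskian $W=(p'p_0-pp_0')/u$ vanishes at zero, and
$$W'=(h^2-\tfrac19)pp_0/u,\qquad (p/p_0)'=uW/p_0^2 .$$
If $h<1/3$, then $W\le W(1)<0$ on $[1,\infty)$, so $p$ becomes negative. If $h>1/3$, then $p(u)\ge W(1)p_0(u)\int_1^ut\,p_0(t)^{-2}dt\to\infty$. ∎

### 3.2 The hybrid potential

**Lemma 7.** *Let $\ell_0=1$ and $k=\theta/2\ge0$. The numbers $\theta_*$ and $h(\theta)$ are well defined, and $h(\theta)<\theta/6$ for $\theta>0$. If (5) has a positive regular solution, then $h\ge h(\theta)$. If that solution is nonincreasing on $[1,\infty)$, then $\theta\ge\theta_*$ and $h=h(\theta)$.*

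*Proof.* Here $V_k=0$ for $u>1$, and
$$V_k=\frac3{4u^2}-\frac{\theta+1}{2u}+\frac{2\theta+1}4,\qquad 0<u<1 .$$
On $(0,1)$ the regular solution of (6) is $y=u^{3/2}e^{-\omega u/2}M(a,3,\omega u)$. The matching condition $y'(1)+hy(1)=0$ is exactly $\mathcal V(h,\theta)=0$.

For real $s$, let $E(k,s)$ be the lowest eigenvalue of the form
$$\int_0^1(y'^2+V_ky^2)\,du+s\,y(1)^2$$
on $\{y\in H^1(0,1):y/u\in L^2\}$. It is continuous, increasing in $s$ and strictly decreasing in $k$. Also $E(0,0)>0$, and $E(k,0)\to-\infty$ as $k\to\infty$. So $E(k,0)$ has a unique zero $k_*$. For $k>k_*$, the increasing function $E(k,h)+h^2$ of $h\ge0$ has a unique zero, which is positive.

These zeros solve $\mathcal V=0$. Conversely, $\mathcal V(h,\theta)=0$ makes $-h^2$ an eigenvalue of the form with $s=h$, so that $E(k,h)+h^2\le0$. Therefore $\theta_*=2k_*$, and the second zero is $h(\theta)$.

Now let $p$ be positive and regular, and put $s=-p'(1)/p(1)=-y'(1)/y(1)$. A positive eigenfunction is the ground state, so $E(k,s)=-h^2$. On $[1,\infty)$ we have $p''=h^2p$, so positivity forces $s\le h$. Hence $E(k,h)+h^2\ge0$, which gives $h\ge h(\theta)$. If $p$ is nonincreasing on $[1,\infty)$, then $s=h$. In that case $E(k,h)+h^2=0$, so $k\ge k_*$ and $h=h(\theta)$.

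Finally let $\theta>\theta_*$, and let $p$ be the positive decaying solution with $h=h(\theta)$. For $\phi=ue^{-ku/3}$, direct computation gives
$$\phi''+(b\phi)'+kb\phi-\tfrac19k^2\phi=-e^{-ku/3}\begin{cases}1+2ku/3,&u<1,\\2k/3,&u>1.\end{cases}$$
Multiply by $p$ and integrate by parts. This gives $(h^2-k^2/9)\int p\phi<0$, so $h<\theta/6$. ∎

## 4 Proofs

Write $x_{\min}$ and $x_{\max}$ for the extreme queue lengths, and $q_j$ for the number of queues of length at least $j$. Let $\nu$ be the number of $i\ne1$ with $x_i=1$, and put
$$\xi=\mathbf 1\{x_1=1\},\qquad D=n-\nu=I+\xi+q_2 .$$

### 4.1 Proof of Proposition 4

Following one extra customer through a monotone coupling is a familiar device [4, 12], as is the link between convergence rates and hitting times for ordered chains [13].

Construct $X$ from the arrival process and $n$ independent Poisson clocks of rate one. A ring of clock $i$ removes a customer from queue $i$, if there is one. This construction preserves the coordinatewise order. Indeed, suppose $x\le x'$ and an arrival joins queue $i$ in $x$. If $x_i=x_i'$, it also joins queue $i$ in $x'$. Extra arrivals can only increase the state.

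For $1<z<1/\rho$, the function $Z=\sum_iz^{x_i}$ satisfies
$$LZ\le(z-1)\big(n-(z^{-1}-\rho)Z\big).$$
By the Foster–Lyapunov criterion [15], $\pi(Z)<\infty$ and the time to reach the empty state has a finite exponential moment. So $S$ has an exponential tail under $\pi$, and $T$ has one too.

On $\{T>s\}$ we have $X(s)\ge e_1$, so $v(s+t)\ge v(s)v(t)$. Hence $g=-\lim t^{-1}\log v(t)$ exists and $v(t)\le e^{-gt}$. It is positive, and nonincreasing in $\lambda$. Since clock 1 may stay silent, $v(t)\ge e^{-t}$ and $g\le1$.

Start $X$ from $e_1$. Define $X'=X-e_1$ before time $T$ and $X'=X$ afterwards. Before $T$, an arrival joins queue 1 exactly when that queue is strictly the shortest in $X'$. Otherwise it joins another shortest queue of $X'$. So $X'$ is a JSQ process started empty, with a different tie-breaking rule. It follows that $\mathbb E_{e_1}S(t)-\mathbb E_0S(t)=v(t)$. The backward equation now gives
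$$\frac d{dt}\mathbb E_0S(t)=\lambda v(t).$$
A stationary copy lies above the copy started empty, and the two differ only when their totals differ. This proves (3).

For any $x$, monotonicity gives
$$\mathbb P_0(X(1)=x)\big(\mathbb E_xS(t)-\mathbb E_0S(t)\big)\le\mathbb E_0S(t+1)-\mathbb E_0S(t)\le\lambda e^{-gt}.$$
The probability on the left is positive, so $d_x(t)=O(e^{-gt})$ and $\gamma\ge g$. Conversely, for $r>0$,
$$\lambda v(t+1)\le\pi(S)-\mathbb E_0S(t)\le r\,d_0(t)+\pi\big((S-r)^+\big).$$
Taking $r$ to be a large multiple of $t$ shows that $\gamma\le g$. ∎

### 4.2 Proof of Proposition 5

**Truncation.** Let $-\gamma_N$ be the Perron eigenvalue of $L$ restricted to $\Omega_N$. Clearly $\gamma_N$ decreases in $N$ and $\gamma_N\ge\gamma$. We show that $\gamma_N\to\gamma$, which identifies $\gamma$ with Kingman's decay parameter [9] of the chain killed at $T$.

Let $j\ge1$ be an integer. Suppose that $X_i(t)>j$, and let $s$ be the last arrival time at queue $i$ before $t$. Then clock $i$ rings at most $X_{\min}(s-)-j$ times in $(s,t]$. Sum over $i$ and over arrival times, and use that all clocks have the same law. This gives
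$$\mathbb P(T>t,\,X_{\max}(t)>j)\le n\lambda\int_0^t\mathbb P\big(T>s,\ \text{clock 1 rings at most }X_{\min}(s)-j\text{ times in }(s,t]\big)\,ds .$$
On the event in the integrand, $X_1\ge j$ throughout $[s,t]$. With conditional probability at least $1/2$, clock 1 rings fewer than $j$ times in the next $j/2$ time units. So the right side is at most $2n\lambda t\,v(t+j/2)$. For $j=\lceil\varepsilon t\rceil$ this is $o(v(t))$, because $\gamma>0$.

From a state in $\Omega_j$, the chain is at $e_1$ after time $j$, without emptying queue 1, with probability at least $e^{-2nj}$. To see this, allow no arrivals and prescribe the number of rings of each clock. Hence, for large $t$,
$$\mathbb P\big(T>t+j,\ X(t+j)=e_1\big)\ge\tfrac12e^{-2nj}v(t).$$
The left side is the limit of the corresponding return probabilities within $\Omega_N$, and these are at most $e^{-\gamma_N(t+j)}$. Letting $t\to\infty$ gives $\lim\gamma_N\le\gamma+2n\varepsilon$, and $\varepsilon$ is arbitrary.

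**Conjugation.** Direct computation gives
$$\rho^{S/2}L(\rho^{-S/2}f)=\sqrt\rho\,\mathcal Hf-\delta f .$$
So $\gamma_N=\delta-\sqrt\rho\,\Lambda_{n,N}$, and the identity in (4) follows. Since $\gamma>0$ and $\delta=n\rho\kappa^2$, we get $\Lambda_n\le n\kappa^2$. Since $I\ge0$, the function $\Lambda_n$ is nondecreasing.

The total $S$ dominates an $M/M/1$ queue with load $\rho$. By (3) at $t=0$, we have $\lambda/\gamma\ge\pi(S)\ge\rho/(1-\rho)$. So $\gamma\to0$ as $\lambda\uparrow n$. Thus $\Lambda_n(0+)=0$, and $\Lambda_n\ge0$.

Let $\mu$ be a positive left Perron vector of $\mathcal H$ on $\Omega_N$, viewed as a measure, with eigenvalue $\Lambda=\Lambda_{n,N}$. Apart from emptying queue 1, the only exit from $\Omega_N$ leads to $x^*=(N+1,N,\dots,N)$. Therefore
$$\mu(\mathcal Hf)\ge\Lambda\mu(f)\ \text{ if }f\ge0,\qquad \mu(\mathcal Hf)=\Lambda\mu(f)\ \text{ if }f(x^*)=0. \tag{7}$$

**Small $\kappa$.** Fix $n$ and suppose that $\Lambda\ge0$. In this paragraph constants may depend on $n$, but not on $N$ or $\kappa$. We use a two-sided exponential potential, in the spirit of [16]. With $z=3/2$ put
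$$Z=\sum_iz^{x_i},\qquad Y=\sum_iz^{-x_i},\qquad \Psi=ZY .$$
Then
$$L_0Z=\tfrac12\big(nz^{x_{\min}}-(Z-I)/z\big),\qquad L_0Y=\tfrac12\big(Y-I-nz^{-x_{\min}-1}\big).$$
The jumps of $Z$ and $Y$ have opposite signs, and $Y\le nz^{-x_{\min}}\le n\le Z$. It follows that $L_0\Psi\le n^2/2-\Psi/6$.

Let $w_0=e^{-\varepsilon S}$ with $nz(e^\varepsilon-1)\le1/24$. For $\kappa n\le1/16$ we obtain
$$\mathcal H(w_0\Psi)\le w_0(n^2/2-\Psi/16).$$
If $I\ge1$, then $\Psi\ge z^{S/n}\ge1/w_0$. So (7) gives $\mu(I)\le8n^3\mu(w_0)$.

Next, $\mathcal H(1-w_0)\le-n\varepsilon^2w_0+Iw_0+\kappa I$. Hence, for any $r$,
$$n\varepsilon^2\mu(w_0)\le n\mu(S\le r)+(e^{-\varepsilon r}+\kappa)\mu(I).$$
For $r$ large and $\kappa$ small, this yields $\mu(w_0)\le C\mu(S\le r)$. Taking $f=1$ in (7) then gives $\Lambda\le\kappa n\le1$ and
$$\mu(\xi)\le\kappa\mu(I)\le C\kappa\,\mu(S\le r).$$
On the other hand, the eigenvalue equation gives $\mu(x)\le(2n+1)\mu(y)$ whenever a departure leads from $x$ to $y$ in $\Omega_N$. So $\mu(S\le r)\le C\mu(e_1)\le C\mu(\xi)$. This is a contradiction for small $\kappa$. For such $\kappa$, every $\Lambda_{n,N}$ is therefore negative, and $\Lambda_n=0$. ∎

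### 4.3 Scaling and a priori estimates

Now let $n\to\infty$ in one of two cases.

- **Case A:** $n-\lambda$ tends to a finite limit, which may be zero. Put $\sigma=n$ and $\ell_0=1$, and let $k$ be half of this limit.
- **Case B:** $n-\lambda\to\infty$ and $\delta\to0$. Put $\sigma=1/\kappa$, $\ell_0=\infty$ and $k=1$.

Define
$$u=\frac{S-n}\sigma,\qquad \ell=\frac n\sigma,\qquad \tau=\frac n{\sigma^2}.$$
In both cases $\kappa\sigma\to k$, $\ell\to\ell_0$, $\tau\to0$ and $1\le\ell=\sigma\tau=\sqrt{n\tau}$. All estimates below are for large $n$, and constants do not depend on $n$.

Choose $N\ge n$ so that $\Lambda=\Lambda_{n,N}\ge\Lambda_n-\tau/n$, and so that $\Lambda>0$ whenever $\Lambda_n>0$. By (4), we may pass to a subsequence on which
$$\Lambda/\tau\to h^2\qquad\text{for some }h\in[0,k].$$
Put $c=2k+20$ and $w=e^{-cu}$, and normalize $\mu$ by $\mu(w)=1$.

Call a smooth function $\psi(u)$ *admissible* if it and its first three derivatives are $O(w)$. For such $\psi$, Taylor's formula gives
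$$\mathcal H\psi=\tau\psi''+\frac I\sigma(\psi'+\kappa\sigma\psi)-\xi\psi+O\Big(\frac w\sigma\Big(\tau+\frac I\sigma+\xi\Big)\Big). \tag{8}$$
For any functions $\psi(u)$ and $G(x)$,
$$\mathcal H(\psi G)(x)=G(x)\,\mathcal H\psi(x)+\sum_{y:\,y_1\ge1}L_0(x,y)\,\psi(u(y))\,\big(G(y)-G(x)\big). \tag{9}$$

**Lemma 8.** *We have*
$$\mu(wI)\le2c\ell,\qquad \mu(w\xi)\le C\tau, \tag{10}$$
$$\mu(wI^3)\le Cn^{3/2},\qquad \mu(wI^2)=o(n),\qquad \mu(w\xi I)=o(\ell). \tag{11}$$
*For each fixed real $q$,*
$$\mu(e^{qu}DI)\le C\mu(e^{qu}\nu). \tag{12}$$

*Proof.* We have
$$\mathcal Hw\le w\big[2n(\cosh(c/\sigma)-1)-(c/\sigma-\kappa)I-\xi\big].$$
The first term in brackets is $(c^2+o(1))\tau$, and $c>2k$. So (7) gives (10).

Let $\alpha=n^{-1/2}$, $F(i)=e^{\alpha i}-1$ and $G=\sum_{i=1}^IF(i)$. Then
$$G\le2\sqrt n\,F(I),\qquad F(I+1)\le(1+2\alpha)F(I)+2\alpha .$$
The variable $I$ rises at rate $\nu$, and falls at rate $n$ when positive. Also $\mathcal He^{qu}\le C(\tau+I/\sigma)e^{qu}$. Hence (9) gives
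$$(\mathcal H-\Lambda)(e^{qu}G)\le e^{qu}\big[(C\sqrt n+C\sqrt\tau\,I-D)F(I)+C\alpha\nu\big].$$
Recall that $I\le D$. If $D\ge4C\sqrt n$, the coefficient of $F(I)$ is at most $-D/4$. Otherwise $F(I)$ is bounded and $\nu\ge n/2$, so $\sqrt nF(I)=O(\alpha\nu)$. In both cases the bracket is at most $-DF(I)/4+C'\alpha\nu$. By (7),
$$\mu\big(e^{qu}DF(I)\big)\le C\alpha\,\mu(e^{qu}\nu).$$
The bound $F(I)\ge\alpha I$ gives (12). The bound $F(I)\ge\alpha^2I^2/2$, with $q=-c$, gives the first part of (11). Cauchy–Schwarz and (10) then give $\mu(wI^2)\le Cn\tau^{1/4}$ and $\mu(w\xi I)\le C\ell\tau^{1/8}$. ∎

The next lemma controls the imbalance $\Delta=x_{\max}-S/n$.

**Lemma 9.** *We have $\mu\big(we^{\sqrt n(\Delta-1)/2}\big)\le8n$.*

*Proof.* Put $z=e^{\sqrt n/2}$, $\alpha=1/(2\sqrt n)+c/\sigma$ and $f_i=w\,z^{x_i-1-S/n}$. Then $f_i$ is a constant multiple of $z^{x_i}e^{-\alpha S}$. Let $i_*$ be the queue that receives the next arrival. Since $\kappa\le\alpha$,
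$$\mathcal Hf_i\le f_i\big[2n(\cosh\alpha-1)-(1-z^{-1})\mathbf 1\{x_i\ge1\}+nz\mathbf 1\{i=i_*\}\big].$$
Here $2n(\cosh\alpha-1)\to1/4$. Moreover $f_i\le w$ if $x_i=0$, and $zf_{i_*}\le w$. Summing over $i$ gives
$$\mathcal H\sum_if_i\le-\tfrac12\sum_if_i+2nw .$$
Now apply (7) with $\Lambda\ge-1/4$. ∎

We use two consequences.

First, the set $\mathcal B=\{\Delta>1+n^{-1/4}\}$ satisfies $\mu(w;\mathcal B)\le8ne^{-n^{1/4}/2}$.

Second, let $\mathcal B'=\{\Delta>2+S/n\}$. Since $c\ell\le\sqrt n/2$, the integrand in Lemma 9 is at least $e^{\sqrt n/2}$ on $\mathcal B'$. So $\mu(\mathcal B')\le8ne^{-\sqrt n/2}$, without any weight. Outside $\mathcal B'$, the inequality $S\le jn+q_{j+1}(x_{\max}-j)$ gives
$$D\ge q_2\ge\tfrac16\min\{S-n,\,n\},\qquad q_3\ge\tfrac16\min\{S-2n,\,n\}. \tag{13}$$

Both exceptional bounds are smaller than every power of $n$, while $\tau\ge1/n$. We may therefore discard $\mathcal B'$ for any integrand bounded by a power of $n$, and $\mathcal B$ for any integrand bounded by a power of $n$ times $w$.

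### 4.4 Averaging

The variables $I$ and $\xi$ move much faster than $u$. We average them with test functions, as in the usual method for separated time scales [10].

**Lemma 10.** *For admissible $\psi$,*
$$\mu(\psi DI)=\mu(\psi\nu)+o(n), \tag{14}$$
$$\mu(\psi D\xi)=\mu\big(\psi(I+1)\mathbf 1\{x_1=2\}\big)+o(\ell). \tag{15}$$
*In Case A, if $\psi\ge0$ has compact support in $(1,\infty)$, then $\mu(\psi\nu)=O(1)$ and $\mu(\psi;\,x_1\le2)=O(1/n)$.*

*Proof.* For $G=I(I+1)/2$, formulas (8) and (9) give
$$(\mathcal H-\Lambda)(\psi G)=\psi(\nu-DI)+O\big(w[(\tau+I/\sigma+\xi)I^2+\ell(I+1)]\big).$$
By Lemma 8 the error has integral $o(n)$. So (7) proves (14).

Next take $G=\xi(I+1)$. When $x_1=1$, it rises by one at rate $\nu$ and falls by one at every arrival. This includes the case $I=0$, where the arrival joins server 1. When $x_1=2$, it jumps to $I+1$ at rate one. Hence
$$(\mathcal H-\Lambda)(\psi G)=\psi\big[(I+1)\mathbf 1\{x_1=2\}-D\xi\big]+O\big(w[\xi(I+1)(1+I/\sigma)+\ell\xi+(I+1)/\sigma]\big).$$
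By Lemma 8 the error has integral $o(\ell)$, which proves (15).

In Case A, let $J=\sum_i(2-x_i)^+$, so that $\nu\le J\le2n$. This variable rises by one at rate at most $n-q_3$, and falls by one at rate $n$ when positive. For $G=J(J+1)/2$, formula (9) gives
$$(\mathcal H-\Lambda)(wG)\le w(Cn-q_3J).$$
By (7) and (13), $\mu(wJ;\,u\ge1+\varepsilon)=O(1)$ for each $\varepsilon>0$. This bounds $\mu(\psi\nu)$.

Finally let $\psi$ be supported in $u\ge1+\varepsilon$, and take $G=(J+1)\mathbf 1\{x_1\le2\}$. When $x_1\le2$, every arrival lowers $G$ by one, also if $J=0$. When $x_1=3$, it jumps to $J+1$ at rate one. Therefore
$$(\mathcal H-\Lambda)(\psi G)\le-\psi q_3\mathbf 1\{x_1\le2\}+Cw\big[1+I+n\xi+J\mathbf 1\{u\ge1+\varepsilon\}\big].$$
The last term has bounded integral. So (7) and (13) give the last assertion. ∎

### 4.5 The limit equation

Consider the images under $u$ of the measures $\mu$, $\ell^{-1}I\mu$ and $\tau^{-1}\xi\mu$. By (10) they are locally bounded. Along a further subsequence they converge vaguely on $\mathbb R$, to $P$, $P_I$ and $P_\xi$.

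**Lemma 11.** *The measure $P$ is carried by $(0,\infty)$. Its density $p$ is a positive regular solution of (5).*

*Proof.* For $\phi\in C_c^\infty(\mathbb R)$, (7) and (8) give
$$\int\phi''\,dP+\int(\phi'+k\phi)\,dP_I-\int\phi\,dP_\xi=h^2\int\phi\,dP. \tag{16}$$
So the distributional derivative of $P$ is locally a measure. Hence $P$ has a density $p$ of locally bounded variation, and in particular it has no atoms. Since $I\ge-\sigma u$, (10) gives $\mu(w;\,u\le-\varepsilon)=O(\tau)$. Thus $P$ is carried by $(0,\infty)$.

*Identification of $P_I$ and $P_\xi$.* Let $\psi$ have compact support in $(0,\ell_0)$. On this support and outside $\mathcal B$, we have $x_{\max}\le2$. So there
$$D=\sigma u+2I+\xi,\qquad \mathbf 1\{x_1=2\}=1-\xi .$$
Divide (14) by $n$ and (15) by $\ell$, and use Lemma 8. On $(0,\ell_0)$ this gives
$$uP_I=(1-u/\ell_0)P,\qquad uP_\xi=P_I+P/\ell_0 .$$
Thus $P_I=bP$ and $P_\xi=u^{-2}P$ there.

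In Case A, Lemma 10 and (13) show first that $P_I$, and then that $P_\xi$, vanishes on $(1,\infty)$. On $(1/2,\infty)$ they give $P_I\le12P$ and $P_\xi\le12(P_I+P)$. So neither measure has an atom at $u=1$.

In both cases, then, $P_I=bP$ and $P_\xi=-b'P$ on $(0,\infty)$. Now (16) is the weak form of (5). Its coefficients are continuous, so $p$ is a classical solution. It is regular because $\int_0^1pu^{-2}du\le P_\xi([0,1])<\infty$.

*Positivity.* By uniqueness for (5), it suffices to show $p\not\equiv0$. Suppose that $P=0$. Then $\mu(w;\,u\le3)\to0$.

Fix a smooth nondecreasing function $\chi$ that equals zero on $(-\infty,2]$ and one on $[3,\infty)$. Put $\phi=\chi(u)\,(w-w(x^*))$. For $u\le u(x^*)$ this function is admissible, with $0\le\phi\le w$ and $\phi'\ge-cw$. Also $\phi(x^*)=0$ and $\mu(\phi'')\to c^2$.

Take $\psi=w$ in (14) and (15). With (10) and (13), this gives
$$\mu(wI;\,u\ge1)\le(6+o(1))\ell,\qquad \mu(w\xi;\,u\ge1)\le(12c+6+o(1))\tau .$$
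Applying (7) and (8) to $\phi$ yields $k^2\ge h^2\ge c^2-18c-6$. This is false for $c=2k+20$. ∎

### 4.6 Behavior at infinity

Positivity of $p$ bounds $h$ from below. For the reverse bound we must exclude growing solutions.

**Lemma 12.** *In Case B, $p$ is integrable. In Case A, if $\Lambda>0$ along the subsequence, then $p$ is nonincreasing on $[1,\infty)$.*

*Proof.* Let $\chi_r(u)=\chi(u-r)$ for $r\ge1$. The derivatives of $\chi_r$ have compact support, so (7) and Taylor's formula give
$$\frac\Lambda\tau\,\mu(\chi_r)\le\int(\chi_r''+b\chi_r')\,p\,du+\frac{k+1}\ell\,\mu(I;\,u\ge r)+o(1). \tag{17}$$

*Case B.* Lemmas 6 and 11 give $h^2\ge1/9$. By (13), and (12) with $q=0$,
$$\mu(I;\,u\ge r)\le\frac6{r\sigma}\mu(DI)+o(1)\le\frac{C\ell}r\,\mu(1)+o(1),$$
where $C$ does not depend on $r$. Also $\mu(1)\le\mu(\chi_r)+e^{c(r+3)}$. For large fixed $r$, (17) therefore shows that $\mu(1)$ is bounded. So $p$ is integrable.

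*Case A.* We first show that idle servers are rare when $u$ is large. Put $z=e^{c+1}$ and $Y=\sum_iz^{-x_i}$. By (9), for a constant $C_1$,
$$\mathcal H(e^uY)\le e^u\big(C_1Y-\tfrac n2z^{-x_{\min}}\big).$$
Since $\sum_i(x_{\max}-x_i)=n\Delta$, at most $n/(4C_1)$ queues are shorter than $S/n-4C_1\Delta$. Hence
$$Y\le\frac n{4C_1}z^{-x_{\min}}+nz^{4C_1\Delta-S/n}.$$
Here $e^uz^{-S/n}=w/z$. So (7), with $\Lambda>0$, gives
$$\mu(e^uz^{-x_{\min}})\le C\mu(wz^{4C_1\Delta})=O(1).$$
The last step uses Lemma 9 and the bound $z^{4C_1\Delta}\le z^{8C_1}+n^{-1}e^{\sqrt n(\Delta-1)/2}$.

Now $\nu\le nz^{1-x_{\min}}$, so $\mu(e^u\nu)=O(n)$. By (12) with $q=1$, and (13),
$$\mu(I;\,u\ge r)\le Ce^{-r}+o(1).$$
Since $b=0$ on $[1,\infty)$, (17) gives $\int\chi_r'p'\,du\le Ce^{-r}$. On $[1,\infty)$ the derivative $p'$ is nondecreasing, because $p''=h^2p$. Letting $r\to\infty$ shows that $p'\le0$ there. ∎

### 4.7 Proofs of Theorems 1–3

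**Proof of Theorem 3.** By (4), along our subsequence $\gamma/\delta\to1-h^2/k^2$, provided $k>0$. In Case B, Lemmas 6, 11 and 12 give $h=1/3$.

In Case A, write $\theta=2k$ for the limiting spare capacity. After a further extraction, one of two alternatives holds for all $n$ in the subsequence.

- $\Lambda_n=0$. Then $h=0$, and Lemmas 7 and 11 give $h(\theta)=0$, that is, $\theta\le\theta_*$.
- $\Lambda_n>0$. Then $\Lambda>0$, and Lemmas 7, 11 and 12 give $\theta\ge\theta_*$ and $h=h(\theta)$.

Either way $h=h(\theta)$. The limits do not depend on the subsequence, so the full sequence converges. The strict bound $8/9$ follows from $h(\theta)<\theta/6$. ∎

**Proof of Theorem 2.** The function $\Lambda_n$ is nonnegative and nondecreasing. It is lower semicontinuous, being a supremum of continuous functions, and it vanishes near zero. So its zero set in $(0,\infty)$ is a relatively closed interval with left endpoint zero. By (4), this defines $\theta_n>0$.

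Fix $\theta>0$ and take $\lambda=n-\theta$. The two alternatives above show that $\Lambda_n=0$ for large $n$ if $\theta<\theta_*$, and that $\Lambda_n>0$ for large $n$ if $\theta>\theta_*$. Hence $\theta_n\to\theta_*$. ∎

**Proof of Theorem 1.** Propositions 4 and 5 give the upper bound in (1) and the bound on $d_0(t)$.

We claim that there is $\delta_0\in(0,1)$ such that $\gamma\ge\delta/2$ whenever $\delta\le\delta_0$. Otherwise there is a sequence of pairs $(n,\lambda)$ with $\delta\to0$ and $\gamma<\delta/2$. By Theorem 2, $n\to\infty$ along it, and $n-\lambda$ stays away from zero. Theorem 3 then gives $\liminf\gamma/\delta\ge8/9$, a contradiction.

If $\delta>\delta_0$, increase $\lambda$ until $\delta=\delta_0$. By Proposition 4 this cannot increase $\gamma$, so the original rate is at least $\delta_0/2$. Thus (1) holds with $c_0=\delta_0/2$. ∎
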